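\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bjk}{\beta_{j\eta}}
\newcommand{\hbjk}{\hat\beta_{j\eta}}
\newcommand{\tbjk}{\tilde\beta_{j\eta}}
\newcommand{\psijk}{\psi_{j\eta}}
\newcommand{\hf}{\hat f}

\title{\sc A short proof of the minimax rates\\ for needlet density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baldi, Kerkyacharian, Marinucci and Picard on
needlet thresholding for densities on the sphere. One interpolation inequality gives the
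regular, sparse and uniform rates together, with fewer logarithmic factors. The lower
bounds come from one hypercube argument that requires no near-orthogonality of needlets.
We also show that the threshold must depend on the radius of the Besov ball, a condition
missing from the original statement.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random points of the unit sphere
$\bS^d\subset\bR^{d+1}$, with an unknown common density $f$. Baldi, Kerkyacharian,
Marinucci and Picard \cite{BKMP} estimate $f$ by hard thresholding of its empirical
needlet coefficients. Their main result (Theorem 8; all numbers refer to the arXiv version
of July 2008) bounds the $L^p$ risk over Besov balls for $1\le p\le\infty$. Their Theorem 11
shows that these bounds are optimal up to logarithmic factors. Our aim is to reach both
results by a more direct route.

The original proof of the upper bound divides the coefficients into four classes, once for
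the uniform norm and once for the other norms. It then treats the uniform, regular and
sparse cases in turn, each with its own intermediate level and its own estimate of the
bias. Here the error on a coefficient $\beta$ is bounded by $|\beta|\wedge t$, where
$t=\sqrt{\log n/n}$, plus a negligible random term. This holds even at the levels that the
estimator discards, so no separate bias term appears. All the rates then follow from
$$
|\beta|\wedge t\le t^{1-\theta}|\beta|^\theta ,
$$
used at two values of $\theta$.

For the lower bound, the original proof extracts a large subfamily of needlets that behaves
like a basis in $L^p$ (Lemma 18, stated there without proof). It then applies the
Varshamov--Gilbert and Fano lemmas. We do without all three. If the sign of one needlet in
a sum is reversed, the scalar product of the sum with that needlet changes by
$2\|\psijk\|_2^2$, however correlated the needlets are. Hence an estimator errs, on
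average, on each of these scalar products, and H\"older's inequality adds up the errors.

One hypothesis has to be corrected. Theorem 8 of \cite{BKMP} imposes on the threshold
constant a condition that does not involve the radius of the ball, although its proof uses
one that does. We state the condition explicitly, and we prove that the theorem is false
without such a dependence.

The ingredients are classical. The rates go back to \cite{DJKP96}, and the reduction of
thresholding to a deterministic problem to \cite{DJKP95}; see also \cite{KP00}, and
\cite{DNPPS} for a recent treatment of regression. The scalar inequality for hard
thresholding is essentially that of Delyon and Juditsky \cite{DJ96}. Particular values of
$\theta$ are used in \cite{BKMP}, where it is also observed that perturbing the exponent
saves a logarithm in the sparse case. Averaging over a hypercube is Assouad's method
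\cite{Ass83}. The closest later works on needlet thresholding are \cite{KLP12},
\cite{GLP18} and \cite{CGKPP}. In particular, \cite{GLP18} has an oracle inequality for
data-driven thresholds, with conditions of the same form as ours. The lower bounds of
\cite{GLP18} and \cite{DS26} still rely on nearly orthogonal subfamilies. What we add is
the treatment of all zones, losses and levels by one computation, and the removal of
near-orthogonality.

Needlets and Besov balls are recalled in \S\ref{s-need} and \S\ref{s-besov}. The only
property of needlets that we quote, besides their construction, is the localization of
their kernels. The estimator is defined in \S\ref{s-est} and the results are stated in
\S\ref{s-rates}. The threshold constant is discussed in \S\ref{s-kappa}, which is not
needed for the proofs in \S\ref{s-upper}--\S\ref{s-lower}.

\section{Needlets}\label{s-need}

We write $x\lesssim y$ if $x\le Cy$, and $x\simeq y$ if also $y\lesssim x$. The constant
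$C$ may depend on the needlet system and on the fixed parameters, but not on $n$, on the
level, on the point, or on the density within a given Besov ball.

Let $dx$ be the surface measure, $\omega_d$ its total mass and $\rho$ the geodesic
distance. Let $L_l(x,y)$ be the kernel of the projection onto the spherical harmonics of
degree $l$. It is a polynomial of degree $l$ in $\langle x,y\rangle$, and
$|L_l(x,y)|\le L_l(x,x)\simeq l^{d-1}$ for $l\ge1$.

The following construction is that of Narcowich, Petrushev and Ward \cite{NPWa,NPWb}. Fix
a $C^\infty$ function $b\ge0$, supported in $[\frac12,2]$, such that
$\sum_{j\ge0}b^2(2^{-j}u)=1$ for $u\ge1$. For each $j\ge0$ fix a cubature formula, exact up
to degree $2^{j+2}$, with nodes $\eta\in\Z_j$ and weights $\lambda_\eta$ such that
$$
\#\Z_j\simeq2^{jd},\qquad \lambda_\eta\simeq2^{-jd}.
$$
The needlets are
$$
\psijk=\sqrt{\lambda_\eta}\,M_j(\cdot,\eta),\qquad\text{where}\quad
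M_j=\sum_l b(2^{-j}l)L_l .
$$
They have mean zero, and two needlets whose levels differ by more than $1$ are orthogonal.
For a density $f$ put $\bjk=\langle f,\psijk\rangle$. The cubature formula gives
$\sum_\eta\bjk\psijk=\sum_lb^2(2^{-j}l)L_lf$. Therefore
\begin{equation}\label{expansion}
f=\frac1{\omega_d}+\sum_{j\ge0}\sum_{\eta\in\Z_j}\bjk\psijk
\end{equation}
whenever the series converges uniformly, since both sides then have the same harmonic
components.

\begin{theorem}[{\cite[Theorem 2.2]{NPWb}}]\label{loc}
If $g$ is $C^\infty$ and supported in $[\frac12,2]$, then for every $K>0$
$$
\Big|\sum_lg(2^{-j}l)L_l(x,y)\Big|\le C_{g,K}\,2^{jd}\big(1+2^j\rho(x,y)\big)^{-K}.
$$
\end{theorem}

For $d=1$ this follows from the Poisson summation formula.

It is convenient to normalize the norms of a sequence $v=(v_\eta)_{\eta\in\Z_j}$ by setting
$$
[v]_p=\Big(2^{-jd}\sum_\eta|v_\eta|^p\Big)^{1/p},\qquad [v]_\infty=\max_\eta|v_\eta| .
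$$
H\"older's inequality (if $p\le r$) and the inclusion $\ell_r\subset\ell_p$ (if $p\ge r$)
give
\begin{equation}\label{compare}
[v]_p\lesssim2^{jd(\frac1r-\frac1p)_+}[v]_r,\qquad 0<p,r\le\infty .
\end{equation}
The next lemma is standard. We prove it for completeness.

\begin{lemma}\label{basic}
We have $\|\psijk\|_2\simeq1$ and $\|\psijk\|_1\lesssim2^{-jd/2}$. Moreover
\begin{align}
\Big\|\sum_{\eta\in\Z_j}|v_\eta\psijk|\Big\|_p&\lesssim2^{jd/2}[v]_p
&&(1\le p\le\infty),\label{synth}\\
\sum_{\xi\in\Z_k}|\langle\psijk,\psi_{k\xi}\rangle|^\nu&\lesssim1
&&(\nu>0,\ |k-j|\le1).\label{gram}
\end{align}
\end{lemma}

\begin{proof}
As $b$ is continuous and $b(1)=1$, both $M_j(x,x)$ and $\|M_j(x,\cdot)\|_2^2$ are of order
$2^{jd}$. This gives the $L^2$ norm. For $K>d$ the function
$w_j(x,y)=(1+2^j\rho(x,y))^{-K}$ satisfies $\int w_j(x,y)\,dy\lesssim2^{-jd}$, so
Theorem \ref{loc} gives the $L^1$ bound.

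Next, a cap of radius $2^{-j-2}$ contains a bounded number of nodes (compare \cite{Rei00}).
Indeed, on a great circle through its centre $x$, the function $M_j(x,\cdot)$ is a
trigonometric polynomial of degree at most $2^{j+1}$, with largest modulus at $x$. By
Bernstein's bound on the derivative, it is at least $\frac12M_j(x,x)$ on the cap. So each
node of the cap contributes $\gtrsim2^{jd}$ to the sum
$\sum_\eta\lambda_\eta M_j(x,\eta)^2=\|M_j(x,\cdot)\|_2^2\lesssim2^{jd}$.

Thus the caps of this radius centred at the nodes have bounded overlap, and
\begin{equation}\label{wsum}
\sum_{\eta\in\Z_j}w_j(x,\eta)\lesssim2^{jd}\int w_j(x,y)\,dy\lesssim1 .
\end{equation}
Hence $\Psi:=\sum_\eta|\psijk|\lesssim2^{jd/2}$, which proves (\ref{synth}) for $p=\infty$.
For $p<\infty$, integrate Jensen's inequality
$(\sum|v_\eta\psijk|)^p\le\Psi^{p-1}\sum|v_\eta|^p|\psijk|$.

Finally,
$\langle\psijk,\psi_{k\xi}\rangle=\sqrt{\lambda_\eta\lambda_\xi}\sum_lg(2^{-k}l)L_l(\eta,\xi)$
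with $g(u)=b(u)b(2^{k-j}u)$. So (\ref{gram}) follows from Theorem \ref{loc}, with
$K>d/\nu$, and from (\ref{wsum}).
\end{proof}

\section{Besov balls and needlet coefficients}\label{s-besov}

Let $s,M>0$ and $0<r,q\le\infty$, and write $\beta_j=(\bjk)_{\eta\in\Z_j}$. We denote by
$B^s_{r,q}(M)$ the set of probability densities such that
$$
\|f\|_{B^s_{r,q}}:=\big\|\big(2^{j(s+\frac d2)}[\beta_j]_r\big)_{j\ge0}\big\|_{\ell_q}\le M .
$$
This is the ball used in \cite{BKMP}. Its description by polynomial approximation, given in
\cite{NPWb}, will not be needed. For $f$ in the ball,
\begin{equation}\label{besov}
[\beta_j]_r\le M2^{-j(s+\frac d2)},\qquad
[\beta_j]_\infty\le M2^{-j(s-\frac dr)}\,2^{-jd/2}.
\end{equation}
If $s>\frac dr$, the second bound and (\ref{synth}) show that the series (\ref{expansion})
converges uniformly and that $\|f\|_\infty\le\omega_d^{-1}+CM$.

\section{The needlet thresholding estimator}\label{s-est}

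Let $n\ge3$ and $t=\sqrt{\log n/n}$, and let $J$ be the largest integer with
$2^{Jd}\le t^{-2}$. Given $\kappa>0$, the estimator of \cite{BKMP} is
$$
\hf=\frac1{\omega_d}+\sum_{j,\eta}\tbjk\psijk,\qquad
\tbjk=\hbjk\,1_{\{|\hbjk|\ge\kappa t,\ j\le J\}},\qquad
\hbjk=\frac1n\sum_{i=1}^n\psijk(X_i).
$$
Assume $s>\frac dr$. Choose $A$ and $\sigma^2$ so that $\|\psijk\|_\infty\le A2^{jd/2}$ and
$\int\psijk^2f\,dx\le\sigma^2$ for all $j,\eta$ and all $f\in B^s_{r,q}(M)$. By
\S\ref{s-besov} one may take $\sigma^2=C(1+M)$. We measure the size of the threshold by
$$
\gamma=\frac{\kappa^2}{8\sigma^2+\frac43A\kappa},
$$
which increases to infinity with $\kappa$.

Bernstein's inequality \cite[Chapter 2]{BLM} states that for independent variables with
$|Y_i|\le B$ and $\sum\bE Y_i^2\le V$,
$$
\bP\Big(\Big|\sum(Y_i-\bE Y_i)\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(V+Bx/3)}\Big).
$$
Taking $B=A/t$, $V=n\sigma^2$ and $x=nu\kappa t/2$, we obtain
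\begin{equation}\label{tail}
\bP_f\big(|\hbjk-\bjk|\ge\tfrac12u\kappa t\big)\le2n^{-\gamma u},\qquad j\le J,\quad u\ge1 .
\end{equation}

\section{Minimax rates for $L^p$ losses}\label{s-rates}

For $1\le p\le\infty$ and $s>\frac dr$ put
$$
\alpha_1=\frac s{2s+d},\qquad
\alpha_2=\frac{s-d(\frac1r-\frac1p)}{2\big(s-d(\frac1r-\frac12)\big)},\qquad
\alpha=\alpha_1\wedge\alpha_2 .
$$
When $p<\infty$, we have $\alpha=\alpha_1$ for $r>\frac{dp}{2s+d}$ (the regular case) and
$\alpha=\alpha_2$ for $r\le\frac{dp}{2s+d}$ (the sparse case). When $p=\infty$, we always
have $\alpha=\alpha_2$. Let $\Lambda_n=\log n$ in the \emph{critical case}, that is, when
$p<\infty$ and $r=\frac{dp}{2s+d}$. Otherwise let $\Lambda_n=1$.

\begin{theorem}\label{upper}
Let $0<r,q\le\infty$, $s>\frac dr$, $M>0$, $1\le p\le\infty$ and $1\le z<\infty$. If
$\gamma\ge\frac z2+(1-\frac zp)_+$, then
$$
\sup_{f\in B^s_{r,q}(M)}\bE_f\|\hf-f\|_p^z\lesssim
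\Lambda_n^z\Big[\frac n{\log n}\Big]^{-\alpha z}.
$$
In particular this holds

a) for $p=\infty$, if $\gamma\ge\frac z2+1$;

b) for $z=p<\infty$, if $\gamma\ge\frac p2$.
\end{theorem}

\begin{rem}
Cases a) and b) give the three bounds of \cite[Theorem 8]{BKMP}. In the critical case the
bound is the same. In all other cases the factor $(\log n)^{z-1}$ or $(\log n)^{p-1}$ of
that theorem is removed; Remark 12 of \cite{BKMP} expected such a gain from a more involved
proof. The exponent printed there for $p=\infty$ lacks the factor $z$, and our bound implies
both readings.
\end{rem}

\begin{theorem}[Lower bound]\label{lower}
Let $0<r,q\le\infty$, $s,M>0$ and $1\le p\le\infty$. Uniformly over all estimators $f^*$,
$$
\sup_{f\in B^s_{r,q}(M)}\bE_f\|f^*-f\|_p\gtrsim n^{-s/(2s+d)} .
$$
If $s>\frac dr$, the left-hand side is also $\gtrsim n^{-\alpha_2}$.
\end{theorem}

Jensen's inequality extends this to every power $z\ge1$ of the loss. In particular it
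contains \cite[Theorem 11]{BKMP}.

\section{The threshold constant}\label{s-kappa}

The conditions printed in \cite[Theorem 8]{BKMP} are $6\kappa>z+1$ for the uniform norm and
$6\kappa>\frac p2$ for $p<\infty$. The number $6\kappa$ comes from Lemma 16 of that paper,
where the probability in (\ref{tail}), for $u=1$, is claimed to be $O(n^{-6\kappa})$ provided
that $\kappa\ge6\sigma^2$. The theorem does not repeat this proviso. With the exponent
$\gamma$ in place of $6\kappa$, the printed conditions imply those of Theorem \ref{upper}.
They also suffice as they stand whenever the bound $O(n^{-6\kappa})$ is true
(Remark \ref{anygamma}). However, no condition independent of $M$ can suffice in general.

\begin{proposition}\label{counter}
For every $\kappa>0$ there is a polynomial density $f$ such that
$\bE_f\|\hf-f\|_2^2\gtrsim n^{-2/5}$ for all large $n$.
\end{proposition}

Such an $f$ lies in $B^{3d}_{\infty,q}(M)$ for some $M$. On that ball the printed bounds
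would give at most $n^{-3/7}$, up to logarithms, both for $p=2$ and for $p=\infty$, $z=2$.

\begin{proof}
Given $H>0$, let $f$ be a normalized power of $1+x_1$, high enough for the open set
$U=\{f>H\}$ to be nonempty. Let $n$ be large and let $j$ be the largest integer with
$2^{jd}\le n^{7/8}$. Then $j\le J$ and $\beta_j=0$. The cubature measures converge weakly to
$dx$, so $\#(\Z_j\cap U)\gtrsim n^{7/8}$. By Theorem \ref{loc},
$\int\psijk^2f\,dx=f(\eta)\|\psijk\|_2^2+o(1)$ uniformly in $\eta$. We can therefore fix $H$
so that this variance is at least $20\kappa^2$ for $\eta\in\Z_j\cap U$. For these nodes the
Berry--Esseen theorem gives, with $G$ a standard Gaussian variable,
$$
\bP_f(\hbjk\ge\kappa t)\ge\bP\big(G\ge\sqrt{(\log n)/20}\,\big)-Cn^{-1/2}\|\psijk\|_\infty
\ge n^{-1/20}-Cn^{-1/16}.
$$
Let $\mu=\frac1n\sum_i\delta_{X_i}-f\,dx$ and
$$
W=\int(\hf-f)\,d\mu=\sum_{k\le J}\sum_{\xi\in\Z_k}
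(\tilde\beta_{k\xi}-\beta_{k\xi})(\hat\beta_{k\xi}-\beta_{k\xi}).
$$
The terms with $\beta_{k\xi}=0$ equal $\tilde\beta_{k\xi}^2$. The number of other terms is
bounded, and each is at least $-\kappa^2t^2/4$ because
$|\tilde\beta_{k\xi}-\hat\beta_{k\xi}|\le\kappa t$. Hence
$\bE_fW\gtrsim t^2n^{7/8-1/20}\ge n^{-1/5}$.

Now $\hf-f$ is a polynomial of degree at most $2^{J+1}$. Let $Y_1,\dots,Y_D$ be an
orthonormal basis of these polynomials, so that $\sum_mY_m^2=D/\omega_d\lesssim n$. Then
$\bE_f\sum_m(\int Y_m\,d\mu)^2\lesssim1$, and the Cauchy--Schwarz inequality gives
$(\bE_fW)^2\lesssim\bE_f\|\hf-f\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{s-upper}

Fix $f\in B^s_{r,q}(M)$ and write $\bE$ for $\bE_f$. Put
$$
\zeta_{j\eta}=|\hbjk-\bjk|\,1_{\{|\hbjk-\bjk|>\kappa t/2,\ j\le J\}} .
$$
We need three estimates, which are proved in \S\ref{s-key}.

\begin{proposition}\label{key}
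For all $j\ge0$ and $\eta\in\Z_j$,
\begin{align}
|\tbjk-\bjk|&\lesssim(|\bjk|\wedge t)+\zeta_{j\eta},\label{k1}\\
\bE\,\zeta_{j\eta}^z&\lesssim t^zn^{-\gamma}.\label{k2}
\end{align}
Moreover, with $D_j=2^{jd/2}\big[\,|\beta_j|\wedge t\,\big]_p$,
\begin{equation}\label{k3}
\sum_{j\ge0}D_j\lesssim\Lambda_nt^{2\alpha}.
\end{equation}
\end{proposition}

By (\ref{expansion}), (\ref{synth}), (\ref{k1}) and (\ref{k3}),
$$
\|\hf-f\|_p\lesssim\Lambda_nt^{2\alpha}+\sum_{j\le J}2^{jd/2}[\zeta_j]_p .
$$
For $j\le J$ we have $2^{jd}\le n$. So (\ref{compare}), (\ref{k2}) and the condition on
$\gamma$ give
$$
\big(\bE[\zeta_j]_p^z\big)^{1/z}\lesssim n^{(\frac1z-\frac1p)_+}\big(\bE[\zeta_j]_z^z\big)^{1/z}
\lesssim t\,n^{(\frac1z-\frac1p)_+-\frac\gamma z}\le t\,n^{-1/2}.
$$
Since $\sum_{j\le J}2^{jd/2}\lesssim1/t$, Minkowski's inequality shows that the random sum
has $L^z(\bP_f)$ norm $\lesssim n^{-1/2}\le t^{2\alpha}$. This proves the theorem.\qed

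\section{Proof of Proposition \ref{key}}\label{s-key}

\emph{Proof of (\ref{k1}).} We drop the indices. If $j>J$, the error is $|\beta|$, and
$|\beta|\le M2^{-jd/2}\le Mt$ by (\ref{besov}).

If $j\le J$, put $e=|\hat\beta-\beta|$. The error is at most $\kappa t+e$. When
$e>\kappa t/2$, this is at most $3\zeta$. When $e\le\kappa t/2$, it is at most
$\frac32\kappa t$, and the error is also at most $|\beta|$. Indeed, it equals $|\beta|$ if
the coefficient is discarded, and it equals $e\le\kappa t/2\le|\beta|$ if the coefficient
is kept.

\medskip
\noindent\emph{Proof of (\ref{k2}).} By (\ref{tail}),
\begin{equation}\label{series}
\bE\,\zeta^z\le\sum_{u=1}^\infty\big(\tfrac12(u+1)\kappa t\big)^z\,
\bP_f\big(e>\tfrac12u\kappa t\big)
\lesssim t^z\sum_{u=1}^\infty u^zn^{-\gamma u}\lesssim t^zn^{-\gamma}.
\end{equation}

\medskip
\noindent\emph{Proof of (\ref{k3}).} Let $0<\theta\le1$. From
$|\beta|\wedge t\le t^{1-\theta}|\beta|^\theta$ we get
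$D_j\le2^{jd/2}t^{1-\theta}[\beta_j]_{\theta p}^\theta$. By (\ref{compare}) and
(\ref{besov}), it follows that
\begin{equation}\label{master}
D_j\lesssim t^{1-\theta}2^{j\Delta(\theta)},\qquad
\Delta(\theta)=\frac d2-\theta\Big(s+\frac d2\Big)+d\Big(\frac\theta r-\frac1p\Big)_+ .
\end{equation}
The function $\Delta$ is the maximum of two affine functions with negative slopes, whose
zeros are $1-2\alpha_1$ and $1-2\alpha_2$. So it is strictly decreasing and vanishes at
$\theta_0=1-2\alpha\in(0,1)$. It can have a corner in $(0,1)$ only if $p<\infty$, and only
at $\theta=r/p$. This point is its zero exactly in the critical case.

Outside the critical case, therefore, $\Delta(\theta_0\pm\ep)=\mp a\ep$ for some $a>0$ and
some small $\ep>0$. At these two points (\ref{master}) gives
$$
D_j\lesssim t^{2\alpha}\min\big\{(t2^{ja})^{\ep},\,(t2^{ja})^{-\ep}\big\}.
$$
The minima form two geometric progressions with terms at most $1$, so their sum over $j$ is
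bounded independently of $t$.

In the critical case, take $\theta=\theta_0$ for $j\le C\log n$, which gives
$D_j\lesssim t^{2\alpha}$. For larger $j$ take $\theta=1$, which gives
$D_j\lesssim2^{j\Delta(1)}$ with $\Delta(1)<0$. If $C$ is large enough, the total is
$\lesssim t^{2\alpha}\log n$.\qed

\begin{rem}\label{anygamma}
Suppose that $\bP_f(e>\kappa t/2)\lesssim n^{-\gamma'}$, uniformly, for some
$\gamma'>\gamma$. Use this bound in (\ref{series}) for the finitely many
$u<\gamma'/\gamma$, and use (\ref{tail}) for the others. Then (\ref{k2}), and with it
Theorem \ref{upper}, holds with $\gamma'$ in place of $\gamma$.
\end{rem}

\section{Proof of the lower bound}\label{s-lower}

We treat the two bounds together, making one of the following choices.

$\bullet$ For the first bound, $a=s+\frac d2$ and $S=\Z_j$.

$\bullet$ For the second bound, $a=s+\frac d2-\frac dr$ and $S$ is a single node of $\Z_j$.

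\noindent In both cases $a\ge\frac d2$, and $j$ is the largest integer with
$2^{ja}\le\sqrt n$. Put $N=\#S$ and $h=\delta n^{-1/2}$, where $\delta>0$ is a small
constant. The implied constants in the first two steps do not depend on $\delta$. For
$\ep\in\{-1,1\}^S$ let
$$
f_\ep=\frac1{\omega_d}+hg_\ep,\qquad g_\ep=\sum_{\eta\in S}\ep_\eta\psijk .
$$

\medskip
\noindent\emph{The functions $f_\ep$ belong to the ball.} By (\ref{synth}),
$h\|g_\ep\|_\infty\lesssim h2^{jd/2}\le\delta$. So for small $\delta$ each $f_\ep$ is a
density bounded below by $1/(2\omega_d)$. The coefficients
$\langle g_\ep,\psi_{k\xi}\rangle$ vanish unless $|k-j|\le1$, and then their modulus is at
most $\|g_\ep\|_\infty\|\psi_{k\xi}\|_1\lesssim1$. If $r<\infty$, this bound and
(\ref{gram}), with $\nu=r\wedge1$, give
$$
\sum_\xi|\langle g_\ep,\psi_{k\xi}\rangle|^r\lesssim
\sum_\xi|\langle g_\ep,\psi_{k\xi}\rangle|^\nu\le
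\sum_{\eta\in S}\sum_\xi|\langle\psijk,\psi_{k\xi}\rangle|^\nu\lesssim N .
$$
Hence, for every $r\le\infty$,
$$
\|f_\ep\|_{B^s_{r,q}}\lesssim h\,2^{j(s+\frac d2-\frac dr)}N^{1/r}\lesssim h2^{ja}\le\delta,
$$
and $f_\ep\in B^s_{r,q}(M)$ for small $\delta$.

\medskip
\noindent\emph{Reversing one sign.} Let $\ep$ and $\ep'$ differ only at $\eta$, so that
$f_\ep-f_{\ep'}=\pm2h\psijk$. Then
$\chi^2:=\int(f_\ep-f_{\ep'})^2/f_{\ep'}\lesssim\delta^2/n$. By the Cauchy--Schwarz
inequality, the joint densities $F_\ep$ and $F_{\ep'}$ of the sample satisfy
$$
\|F_\ep-F_{\ep'}\|_1^2\le(1+\chi^2)^n-1\le1
$$
once $\delta$ is small enough. Thus $\int F_\ep\wedge F_{\ep'}\ge\frac12$. We may assume
that $f^*\in L^p$ almost surely, since otherwise its risk is infinite. The triangle
inequality now gives
\begin{align*}
\bE_{f_\ep}|\langle f^*-f_\ep,\psijk\rangle|+
\bE_{f_{\ep'}}|\langle f^*-f_{\ep'},\psijk\rangle|
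&\ge\tfrac12|\langle f_\ep-f_{\ep'},\psijk\rangle|\\
&=h\|\psijk\|_2^2\gtrsim h .
\end{align*}

\medskip
\noindent\emph{Adding the errors.} Average the last inequality over $\ep$ and sum over
$\eta\in S$. Then apply H\"older's inequality, and (\ref{synth}) with the exponent $p'$
conjugate to $p$. For some $\ep$ we obtain
\begin{align*}
Nh\lesssim\bE_{f_\ep}\sum_{\eta\in S}|\langle f^*-f_\ep,\psijk\rangle|
&\le\Big\|\sum_{\eta\in S}|\psijk|\Big\|_{p'}\,\bE_{f_\ep}\|f^*-f_\ep\|_p\\
&\lesssim2^{jd/2}(2^{-jd}N)^{1-\frac1p}\;\bE_{f_\ep}\|f^*-f_\ep\|_p .
\end{align*}
With $\delta$ now fixed, this reads
$$
\bE_{f_\ep}\|f^*-f_\ep\|_p\gtrsim n^{-1/2}N^{1/p}\,2^{jd(\frac12-\frac1p)} .
$$
Since $2^j\simeq n^{1/(2a)}$, the right-hand side is of order $n^{-s/(2s+d)}$ for the first
choice, where $N\simeq2^{jd}$. It is of order $n^{-\alpha_2}$ for the second, where
$N=1$.\qed

\end{document}
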